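\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\def\isv#1{\| #1 \|_{\Z}}
\def\fcl#1{[#1]_\Z}

\title{Integral simplicial volume one via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of L\"oh, an oriented closed connected manifold of
  positive dimension has integral simplicial volume~$1$ exactly if it is
  an odd-dimensional homotopy sphere. We give a short proof, in which one
  parity observation controls the dimension, the fundamental group, and
  the homology of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

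Integral simplicial volume is the analogue of Gromov's simplicial
volume~\cite{vbc} for cycles with integer coefficients. For an oriented
closed connected $n$-manifold~$M$ with fundamental class~$\fcl M$, it is
the positive integer
\[ \isv M := \min \Bigl\{ \sum\nolimits_j |a_j| \Bigm|
   \text{$\sum\nolimits_j a_j \cdot \sigma_j \in C_n(M;\Z)$
   is a cycle representing~$\fcl M$} \Bigr\}.
\]
So $\isv M = 1$ means that some singular simplex is, by itself, a cycle
representing~$\pm\fcl M$. L\"oh determined when this
happens~\cite[Theorem~1.1]{odd}:

\begin{thm}[L\"oh]\label{thm:main}
  For an oriented closed connected manifold~$M$ of dimension~$n \geq 1$,
  the following are equivalent:
  \begin{enumerate}
    \item We have $\isv M = 1$.
    \item The dimension~$n$ is odd and $M$ has the homotopy type of~$S^n$.
  \end{enumerate}
\end{thm}

The original proof shows that $M$ is a simply connected homology sphere
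if $\isv M = 1$ and $n > 1$. It records the cancellations between the
faces of the simplex in a matching, and then carries out two
combinatorial computations. The first one finds the fundamental group of
the CW-complex glued according to the matching, by means of a spanning
tree, a presentation, and a case
distinction~\cite[Proposition~2.6]{odd}. The second one uses the matching
to exhibit the odd-dimensional front faces of the simplex as
boundaries~\cite[Lemma~3.1]{odd}.

We keep this outline, but need neither the matching nor the two
computations. They are replaced by the following observation
(Lemma~\ref{lem:parity}): \emph{In a covering space, no non-zero linear
combination of lifts of one simplex of positive even dimension is a
cycle.} If the simplex~$\sigma$ is a fundamental cycle of~$M$, then we
apply this observation three times:
\begin{itemize}
  \item Applied to~$\sigma$, it shows that $n$ is odd.
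  \item Applied to the $0$-th face of~$\sigma$, it shows for~$n > 1$ that
    $\sigma$ lifts to a cycle in the universal covering
    (Proposition~\ref{prop:lift}). So $M$ is simply connected.
  \item Applied to the even-dimensional front faces of~$\sigma$, it shows
    that the Poincar\'e duality isomorphisms into positive even degrees
    are zero. Their targets account for the homology in even degrees, and
    their domains for the homology in odd degrees
    (Lemma~\ref{lem:homology}).
\end{itemize}
All other ingredients are textbook facts, which we state where they are
used.

Several ideas are taken from earlier work. Bounding homology through the
cap product with a fundamental cycle is
classical~\cite[Example~14.28]{lueck}. That an even-dimensional simplex
is not a cycle, and the consequence for homology in even degrees, appear
in L\"oh's work~\cite[Lemmas~2.3 and~3.1]{odd}\cite[Example~2.7]{fp}; the
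easy implication and the concluding covering and Hurewicz--Whitehead
arguments are also hers. Moreover, she used the fact that only the $0$-th
faces obstruct the lifting of a cycle to show that $\pi_1(M)$ can be
generated by $\isv M$~elements~\cite[Lemma~4.2]{rank}. If $\isv M = 1$,
this bound makes $\pi_1(M)$ cyclic and so could replace the first of the
two computations, though not the second. What we add is the parity
statement for coverings, which removes the lifting obstruction
altogether, and the observation that odd degrees need no computation of
their own.

\subsection*{Organisation of this article}
Section~\ref{sec:cycles} contains the parity lemma and its application to
lifts. In Section~\ref{sec:manifolds}, we prove Theorem~\ref{thm:main}
and then recover, in the same way, L\"oh's result on multiples of the
fundamental class.

\section{Cycles of a single simplex and their lifts}\label{sec:cycles}

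We write $e_0, \dots, e_k$ for the vertices of~$\Delta^k$ and
$\partial_0 \varrho, \dots, \partial_k \varrho$ for the faces of a
singular $k$-simplex~$\varrho$, and we call $\varrho(e_0)$ the
\emph{initial vertex} of~$\varrho$. The initial vertex
of~$\partial_0 \varrho$ is~$\varrho(e_1)$; that of every other face
is~$\varrho(e_0)$. Recall that singular simplices lift along surjective
covering maps, and that two lifts of the same simplex are equal as soon
as they agree at one point~\cite[Propositions~1.33 and~1.34]{hatcher}.

\subsection{Even-dimensional simplices}

The whole proof rests on the following lemma.

\begin{lem}[parity]\label{lem:parity}
  Let $p \colon Y \longrightarrow X$ be a covering map, let $A$ be an
  Abelian group, and let $\tau$ be a singular simplex in~$X$ of even
  dimension~$k > 0$. If a linear combination~$c \in C_k(Y;A)$ of lifts
  of~$\tau$ is a cycle, then $c = 0$.

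  In particular (for $p = \id_X$), a chain~$a \cdot \tau$ with~$a \in A$
  is a cycle only if~$a = 0$.
\end{lem}

\begin{proof}
  Write $c = \sum_i a_i \cdot \tau_i$, where the~$\tau_i$ are distinct
  lifts of~$\tau$. Let $v \colon C_{k-1}(Y;A) \longrightarrow C_0(Y;A)$
  be the homomorphism that replaces each simplex by its initial vertex.
  As $k$ is even, we have $\sum_{j=1}^k (-1)^j = 0$, and so
  \[ 0 = v(\partial c)
       = \sum_i a_i \cdot \Bigl( \tau_i(e_1)
         + \sum_{j=1}^k (-1)^j \cdot \tau_i(e_0) \Bigr)
       = \sum_i a_i \cdot \tau_i(e_1).
  \]
  The points~$\tau_i(e_1)$ are distinct by uniqueness of lifts. Hence,
  all~$a_i$ are zero.
\end{proof}

\subsection{Odd-dimensional simplices}

The faces of an odd-dimensional simplex have even dimension, so the lemma
applies to them:

\begin{prop}[lifting]\label{prop:lift}
  Let $p \colon Y \longrightarrow X$ be a covering map, let $n \geq 3$ be
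  odd, and let $\sigma$ be a singular $n$-simplex that is a cycle
  in~$C_n(X;\Z)$. Then every lift~$\widetilde\sigma$ of~$\sigma$ is a
  cycle in~$C_n(Y;\Z)$.
\end{prop}

\begin{proof}
  All simplices in the
  chain~$z := \sum_{j=1}^n (-1)^j \cdot \partial_j \widetilde\sigma$ have
  the same initial vertex. By uniqueness of lifts, distinct simplices
  of~$z$ thus have distinct projections to~$X$. The projection of~$z$
  is~$\partial\sigma - \partial_0\sigma = -\partial_0\sigma$. Hence,
  $z = -\tau$ for a single lift~$\tau$ of~$\partial_0\sigma$, and
  \[ \partial\widetilde\sigma = \partial_0\widetilde\sigma - \tau \]
  is a linear combination of lifts of the
  $(n-1)$-simplex~$\partial_0\sigma$. Being a boundary, this chain is a
  cycle. As $n-1$ is even and positive, it is zero by
  Lemma~\ref{lem:parity}.
\end{proof}

\section{Manifolds represented by a single simplex}\label{sec:manifolds}

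We now combine Section~\ref{sec:cycles} with Poincar\'e duality and
covering theory.

\subsection{The fundamental class}

We begin with the homology.

\begin{lem}[homology]\label{lem:homology}
  Let $M$ be an oriented closed connected manifold of odd dimension~$n$
  that has a singular simplex~$\sigma$ as a fundamental cycle. Then
  $H_j(M;\Z) = 0$ whenever~$0 < j < n$.
\end{lem}

\begin{proof}
  Let $k$ be even with~$0 < k < n$ and let $A$ be an Abelian group. By
  Poincar\'e duality~\cite[Section~VI.8]{bredon}, the cap product
  with~$\sigma$ is an isomorphism
  \begin{align*}
    H^{n-k}(M;A) & \longrightarrow H_k(M;A) \\
    [f] & \longmapsto \pm \bigl[ f\bigl(\sigma|_{[e_k,\dots,e_n]}\bigr)
            \cdot \sigma|_{[e_0,\dots,e_k]} \bigr].
  \end{align*}
  The cycle on the right is a multiple of a single $k$-simplex, and so is
  zero by Lemma~\ref{lem:parity}. Thus, this isomorphism is the zero map,
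  which means that
  \[ H_k(M;A) = 0 \quad\text{and}\quad H^{n-k}(M;A) = 0. \]
  For even~$j$, the claim is the first equation with $k = j$ and
  $A = \Z$. For odd~$j$, we use the second equation with $k = n-j$ and
  $A = H_j(M;\Z)$: By the universal coefficient
  theorem~\cite[Theorem~3.2]{hatcher}, the trivial group~$H^j(M;A)$
  surjects onto~$\Hom(H_j(M;\Z),A) = \Hom(A,A)$. So $\id_A = 0$,
  i.e., $A = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Ad~$2 \Longrightarrow 1$.}
  Let $q \colon \Delta^n \longrightarrow \Delta^n/\partial\Delta^n \cong
  S^n$ be the quotient map. Its $n+1$ faces are all equal, so $q$ is a
  cycle for odd~$n$. Its class generates $H_n(S^n;\Z) \cong
  H_n(\Delta^n,\partial\Delta^n;\Z)$, because it corresponds to the class
  of~$\id_{\Delta^n}$. Composing $q$ with a homotopy
  equivalence~$S^n \longrightarrow M$ gives a simplex that
  represents~$\pm\fcl M$.

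  \emph{Ad~$1 \Longrightarrow 2$.}
  After reversing the orientation if necessary, $M$ has a singular
  simplex~$\sigma$ as a fundamental cycle. By Lemma~\ref{lem:parity}, the
  dimension~$n$ is odd. If $n = 1$, then $M$ is a circle. So let
  $n \geq 3$.

  Let $p \colon \widetilde M \longrightarrow M$ be the universal
  covering. By Proposition~\ref{prop:lift}, the simplex~$\sigma$ lifts to
  a cycle, and so $\fcl M$ lies in the image of~$H_n(p;\Z)$. This image
  is zero if $p$ has infinitely many sheets, as $\widetilde M$ is then
  non-compact~\cite[Proposition~3.29]{hatcher}. If $p$ has $d < \infty$
  sheets, then $p$ has degree~$d$ and the image is generated
  by~$d \cdot \fcl M$. Therefore, $p$ has just one sheet, and $M$ is
  simply connected.

  By Lemma~\ref{lem:homology}, we have $H_j(M;\Z) = 0$ for~$0 < j < n$.
  So the Hurewicz theorem~\cite[Theorem~4.32]{hatcher} provides a
  map~$S^n \longrightarrow M$ of degree~$1$, and this map is an
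  isomorphism on all integral homology groups. Both spaces are simply
  connected and have the homotopy type of CW-complexes. By the Whitehead
  theorem, the map is a homotopy
  equivalence~\cite[Corollaries~4.33 and~A.12]{hatcher}.
\end{proof}

\subsection{Multiples of the fundamental class}

The proof of Theorem~\ref{thm:main} is now complete. We note that the
same argument yields the main equivalence of L\"oh's theorem on
multiples~\cite[Theorem~3.2]{odd}, whose original proof relies on the two
computations described in the introduction as well.

\begin{thm}[L\"oh]\label{thm:mult}
  Let $M$ be an oriented closed connected manifold of odd dimension~$n$.
  Some non-zero multiple of~$\fcl M$ is represented by a single singular
  simplex if and only if there is a map~$S^n \longrightarrow M$ of
  non-zero degree.
\end{thm}

\begin{proof}
  Given such a map, we compose it with the simplex~$q$ from above.

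  Conversely, let the simplex~$\sigma$ represent a non-zero multiple
  of~$\fcl M$; again, we may assume that~$n \geq 3$. By
  Proposition~\ref{prop:lift}, a lift~$\widetilde\sigma$ to the universal
  covering~$\widetilde M$ is a cycle. Its class projects
  to~$[\sigma] \neq 0$. Hence, $\widetilde M$ is closed and
  $[\widetilde\sigma]$ is a non-zero multiple of~$\fcl{\widetilde M}$. So
  the cap product with~$\widetilde\sigma$ is an isomorphism
  $H^{n-k}(\widetilde M;\Q) \longrightarrow H_k(\widetilde M;\Q)$, and
  for even~$k$ with~$0 < k < n$ it is zero by Lemma~\ref{lem:parity}.
  Thus, $H_j(\widetilde M;\Q) = 0$ whenever~$0 < j < n$. For a simply
  connected space with this property, the Hurewicz homomorphism in
  degree~$n$ is a rational isomorphism~\cite[Section~9.6]{spanier}. We
  obtain a map~$S^n \longrightarrow \widetilde M$ of non-zero degree,
  which we compose with the finite
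  covering~$\widetilde M \longrightarrow M$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bredon}
  G.\,E.~Bredon. \emph{Topology and Geometry}, Graduate Texts in
  Mathematics, 139, Springer, 1993.

\bibitem{vbc}
  M.~Gromov. Volume and bounded cohomology, \emph{Publ.\ Math.\ IH\'ES},
  56, pp.~5--99, 1982.

\bibitem{hatcher}
  A.~Hatcher. \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{odd}
  C.~L\"oh. Odd manifolds of small integral simplicial volume,
  \emph{Ark.\ Mat.}, 56(2), pp.~351--375, 2018. Numbering as in
  arXiv:1509.00204.

\bibitem{rank}
  C.~L\"oh. Rank gradient vs.\ stable integral simplicial volume,
  arXiv:1704.05222, 2017.

\bibitem{fp}
  C.~L\"oh. Simplicial volume with $\mathbb{F}_p$-coefficients,
  arXiv:1808.09497, 2018.

\bibitem{lueck}
  W.~L\"uck. \emph{$L^2$-Invariants: Theory and Applications to Geometry
  and $K$-Theory}, Springer, 2002.

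\bibitem{spanier}
  E.\,H.~Spanier. \emph{Algebraic Topology}, McGraw-Hill, 1966.

\end{thebibliography}

\end{document}
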